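\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}{Example}
\newtheorem*{Problem}{Problem}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\vU}{\vec U}
\newcommand{\vS}{\vec S}
\newcommand{\hU}{\hat U}
\newcommand{\hT}{\hat T}
\newcommand{\bh}{\sqsubset}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{Canonical trees of profiles:\\ beyond robustness and submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that if a set of profiles in a finite universe of separations can be distinguished by nested separations at all, then it can be distinguished by a canonical nested set. This one set attains, for all pairs of profiles at once, the least order that any distinguishing nested set attains. The profiles need not be robust, and the order function need only be structurally submodular. This strengthens the canonical tangle-tree theorem of Diestel, Hundertmark and Lemanczyk.

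We also determine which sets of profiles in a submodular universe can be distinguished efficiently, and show that the tree-of-tangles theorem for compatible sequences of separation systems has no canonical version.
\end{abstract}

\section{Introduction}\label{sec:intro}

Robertson and Seymour~\cite{GMX} proved that the tangles of a finite graph are arranged like the nodes of a tree. There is a nested set of separations that distinguishes them \emph{efficiently}: for any two tangles that disagree on some separation, it contains such a separation of least order. Their construction breaks ties arbitrarily. Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} obtained a similar decomposition for the $k$-blocks of a graph which is \emph{canonical}, and hence invariant under automorphisms. Diestel, Hundertmark and Lemanczyk then extended both results to \emph{profiles}, a common generalization of tangles and blocks that makes sense in any lattice of separations.

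\begin{THM}\label{thm:DHL}{\rm\cite[Theorem 3.6]{DHL}}
In a finite universe of separations with a submodular order function, every robust set of profiles is distinguished efficiently by a canonical nested set of separations.
\end{THM}

This paper is about how far the two hypotheses of this theorem, robustness and submodularity, can be removed.

Robustness forbids that a separation of high order cuts through the middle of a profile of low order. It cannot simply be deleted, since there are graphs whose blocks no tree-decomposition distinguishes~\cite{CDHS}. The later tangle-tree theorems for profiles of varying order keep it in some form. This includes those of Elbracht, Kneip and Teegen~\cite{EKT}, the infinite versions in~\cite{EKTinf,EH}, and the theorem of Carmesin and Kurkofka~\cite{CK}, whose entanglement axiom takes its place. Recently von Bergen and Diestel~\cite{vBD} showed that one can give up the profile property instead, again keeping robustness. But robustness is not a necessary condition, and these results are silent about the sets of profiles that fail it.

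Submodularity has been weakened in several steps. Diestel, Erde and Wei\ss auer~\cite{DEW} distinguished the profiles of a single \emph{structurally submodular} separation system, one that contains the meet or the join of any two of its elements. Elbracht and Kneip~\cite{EK} made their theorem canonical. These results involve no order function, so they say nothing about efficiency. Elbracht, Kneip and Teegen~\cite{EKT} regained efficiency for robust profiles in `compatible sequences' of such systems, but lost canonicity. They retained both under a stronger hypothesis, which they verified for clique separations and circle separations.

Call an order function \emph{structurally submodular} if $|x\wedge y|\le|x|$ or $|x\vee y|\le|y|$ for all oriented separations $x,y$. This covers both submodular order functions and single structurally submodular systems. Our main result assumes nothing else.

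\begin{THM}\label{thm:main}
Let $\vU$ be a finite universe of separations with a structurally submodular order function, and let $\cP$ be any set of pairwise distinguishable profiles in~$\vU$. Then there is a canonical nested set $T$ of separations with the following property. If $N$ is any nested set that distinguishes~$\cP$, and $s\in N$ distinguishes $P,Q\in\cP$, then some $t\in T$ with $|t|\le|s|$ distinguishes $P$ and~$Q$.

Every separation in $T$ distinguishes two profiles in~$\cP$. If all the profiles in $\cP$ are regular, then $T$ is a regular tree set.
\end{THM}

So $T$ distinguishes $\cP$ if any nested set does, and does so efficiently if any nested set does. Robustness has thus been replaced by the weakest condition possible. The theorem also applies when $\cP$ can be distinguished, but not efficiently. The various pairs of profiles then do not compete: all of them can be given their best separations at the same time.

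In the setting of Theorem~\ref{thm:DHL} we can say explicitly when efficiency is attainable. Robustness asks that \emph{no} separation of relevant order `splits' a profile, in a sense defined in Section~\ref{subsec:criterion}. It turns out that \emph{one} harmless separation for each pair is what is needed.

\begin{THM}\label{thm:criterion}
The following are equivalent for every set $\cP$ of pairwise distinguishable profiles in a finite universe with a submodular order function:
\begin{enumerate}[label=\rm(\roman*)]\itemsep0pt
\item some nested set distinguishes $\cP$ efficiently;
\item the canonical set $T$ of Theorem~\ref{thm:main} distinguishes $\cP$ efficiently;
\item every two profiles in $\cP$ are distinguished efficiently by some separation that splits no profile in~$\cP$.
\end{enumerate}
\end{THM}

For structurally submodular order functions we obtain a theorem that is both canonical and efficient.

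\begin{THM}\label{thm:weak}
In a finite universe with a structurally submodular order function, every weakly robust set of pairwise distinguishable profiles is distinguished efficiently by a canonical nested set of separations.
\end{THM}

Weak robustness is defined in Section~\ref{subsec:weak}. It holds for the sets in Theorem~\ref{thm:DHL}, for the profiles of a single separation system, and for all sets of profiles in a universe of bipartitions. Hence Theorem~\ref{thm:weak} contains Theorem~\ref{thm:DHL} and, for finite universes, the theorem of Elbracht and Kneip~\cite[Theorem~2]{EK}. One might hope to extend it to the compatible sequences of~\cite{EKT}. This is impossible: there is a counterexample with three profiles on five points.

For graphs, Theorem~\ref{thm:main} reads as follows. The set $\cP$ might consist of all the maximal regular profiles of the graph, robust or not.

\begin{THM}\label{thm:graphs}
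Let $\cP$ be an automorphism-invariant set of pairwise distinguishable regular profiles in a finite graph. If some tree-decomposition distinguishes~$\cP$, then a canonical one does. It can be chosen so that it distinguishes every pair in $\cP$ by a separation of the least order that any tree-decomposition distinguishing $\cP$ achieves for that pair.
\end{THM}

Section~\ref{sec:basics} collects the definitions. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. We identify the separations that can be of use in a distinguishing nested set, prove an uncrossing lemma for them, and then build $T$ from its leaves inwards. Working with extremal separations goes back to~\cite{CDHS,DHL}. Replacing crossing extremal separations by their supremum or infimum is an idea of Elbracht and Kneip~\cite{EK}, and our contraction step is modelled on that of Gomory and Hu~\cite{GH}. Section~\ref{sec:efficient} contains the proofs of Theorems~\ref{thm:criterion} and~\ref{thm:weak} and the counterexample. We turn to graphs in Section~\ref{sec:graphs}, and end with a problem in Section~\ref{sec:problem}.

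\section{Separation systems and profiles}\label{sec:basics}

\subsection{Universes and order functions}

We work in the framework of~\cite{DHL}, but write oriented separations without arrows. A \emph{separation system} is a poset with an order-reversing involution $x\mapsto x^*$. Its elements are \emph{oriented separations}, and $x,x^*$ are the \emph{orientations} of the unoriented separation $\{x,x^*\}$. Where the orientation is immaterial we write $x$ for this too. A \emph{universe} is a separation system that is a lattice; then $(x\vee y)^*=x^*\wedge y^*$. All our universes are finite.

Two separations are \emph{nested} if they have comparable orientations, and \emph{cross} otherwise. A set is \emph{nested} if its elements are pairwise nested. The four \emph{corners} of $x$ and $y$ come in two \emph{opposite} pairs, $x\wedge y,\ x^*\wedge y^*$ and $x\wedge y^*,\ x^*\wedge y$. We call $x$ \emph{small} if $x\le x^*$. A \emph{regular tree set} is a nested set in which no separation has a small orientation.

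An \emph{order function} on a universe $\vU$ is a real function $x\mapsto|x|$ with $|x|=|x^*|$. It is \emph{submodular} if $|x\wedge y|+|x\vee y|\le|x|+|y|$ for all $x,y$. It is \emph{structurally submodular} if, for all $x,y$,
\begin{equation}\tag{S}
|x\wedge y|\le|x|\quad\text{or}\quad|x\vee y|\le|y|.
\end{equation}
This weakening of submodularity is not new; compare~\cite{Book,vBD}. With $y^*$ in place of $y$ it becomes
\begin{equation}\tag{S$'$}
|x\wedge y^*|\le|x|\quad\text{or}\quad|y\wedge x^*|\le|y|.
\end{equation}
Submodular order functions satisfy~(S). If $\vS\sub\vU$ is a structurally submodular separation system, then so does the function that is $0$ on $\vS$ and $1$ elsewhere.

\subsection{Profiles}

A \emph{$k$-profile} in $\vU$ is a set $P$ that consists of exactly one orientation of every separation of order less than~$k$, and satisfies two conditions. It is \emph{consistent}: there are no $x\le y$ with $\{x,x^*\}\ne\{y,y^*\}$ and $x^*,y\in P$. And $(x\vee y)^*\notin P$ whenever $x,y\in P$. A \emph{profile} is a $k$-profile for some~$k$.

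We say that $P$ \emph{orients} $x$ if $x\in P$ or $x^*\in P$. It then orients all separations of order at most~$|x|$. We say that $P$ \emph{lies behind}~$x$, and write $P\bh x$, if $x^*\in P$. No profile lies behind both $x$ and~$x^*$. In this notation the two conditions read:
\begin{enumerate}\itemsep0pt
\item[(C)] if $P\bh x\le y$ and $P$ orients $y$, then $P\bh y$ or $y=x^*$;
\item[(P)] if $P\bh x$ and $P\bh y$, and $P$ orients $x\wedge y$, then $P\bh x\wedge y$.
\end{enumerate}
The exception $y=x^*$ in (C) cannot occur if $|x|\ne|y|$. Nor can it occur if $P$ is \emph{regular}, which means that it lies behind no small separation. The next lemma is needed only for irregular profiles.

\begin{Lem}\label{lem:cons}
Let $P\bh x\le y\le z$, where $P$ orients $y$ and $|y|\le|z|$. If some profile lies behind $z^*$ but $P$ does not, then $P\bh y$.
\end{Lem}

\begin{proof}
Suppose not. Then $y=x^*$ by~(C), so $z^*\le x\le x^*$. We have $z\ne x$, since otherwise $y=x$, and $z\ne x^*$, since $P$ does not lie behind~$z^*$. A profile $Q\bh z^*$ orients~$x$, as $|x|=|y|\le|z|$. By~(C) it lies behind both $x$ and~$x^*$, which is impossible.
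\end{proof}

A separation $x$ \emph{distinguishes} two profiles if one lies behind $x$ and the other behind~$x^*$. If $P$ and $Q$ are distinguishable in this way, we write $\kappa(P,Q)$ for the least order of such an~$x$. Those of this order distinguish them \emph{efficiently}. A set $N$ of separations \emph{distinguishes} a set $\cP$ of profiles (\emph{efficiently}) if every two profiles in $\cP$ are distinguished (efficiently) by some element of~$N$. Two profiles are indistinguishable only if one contains the other, so the maximal elements of any set of profiles are pairwise distinguishable.

\begin{Lem}\label{lem:join}
Let $P\bh y$, $Q\bh y^*$ and $Q\bh x^*$. If $|x\vee y|\le|y|$, then $P\bh x\vee y$ and $Q\bh(x\vee y)^*$.
\end{Lem}

\begin{proof}
The second assertion follows from~(P). The first follows from (C) unless $x\vee y=y^*$. But in that case the second would give $Q\bh y$.
\end{proof}

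Let $\vS(\cP)$ be the system of all separations oriented by some profile in~$\cP$. A construction $(\vU,\cP)\mapsto T$ is \emph{canonical} if it commutes with every isomorphism $\vS(\cP)\to\vS(\cP')$ of separation systems that preserves orders and maps $\cP$ onto~$\cP'$. In particular, $T(\cP^\alpha)=T(\cP)^\alpha$ for every automorphism $\alpha$ of $\vU$ that preserves orders, as required in~\cite{DHL}.

\section{A tangle-tree theorem for arbitrary profiles}\label{sec:main}

Throughout this section, $\vU$ is a universe whose order function satisfies~(S), and $\cP$ is a set of pairwise distinguishable profiles in~$\vU$.

\subsection{Safe separations}\label{subsec:safe}

Consider a separation $x$ that is needed in some nested set distinguishing~$\cP$, and a profile $P$ that does not orient~$x$. Then $x$ should pass $P$ by: some other separation in the set should cut $P$ off and lie on one side of~$x$. We turn this into a definition, and record the side by a label.

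Let $\hU:=\vU\times2^{\cP}$, ordered componentwise, with $(x,X)^*:=(x^*,\cP\sm X)$. This is a universe, whose elements we call \emph{labelled separations}. For $a=(x,X)$ put $\pi(a):=X$ and $|a|:=|x|$. A profile \emph{orients} $a$, or \emph{lies behind}~$a$, if it does so for~$x$.

We call $a=(x,X)$ \emph{safe} if $x$ distinguishes two profiles in $\cP$ and the following holds for both $c=a$ and $c=a^*$:
\begin{quote}
\emph{Every $P\in\pi(c)$ either lies behind $c$, or does not orient $c$ and lies behind some safe $d\le c$.}
\end{quote}
In the second case $|d|<|c|$, so this is a definition by recursion on the order. Two facts about safe $a$ are immediate:
\begin{enumerate}\itemsep0pt
\item[(F1)] if $P\in\cP$ orients $a$, then $P\in\pi(a)$ if and only if $P\bh a$;
\item[(F2)] every $P\in\pi(a)$ lies behind some safe $d\le a$.
\end{enumerate}

Let us say that $a$ \emph{separates $P$ from $Q$} if $P\in\pi(a)$ and $Q\notin\pi(a)$. Let $\lambda(P,Q)$ be the least order of a safe $a$ that does so, or $\infty$ if there is none. Let $A(P,Q)$ be the set of safe $a$ of order $\lambda(P,Q)$ that separate $P$ from~$Q$. Then $A(Q,P)=A(P,Q)^*$.

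Every $a\in A(P,Q)$ satisfies $P\bh a$: otherwise $P$ would lie behind a safe $d\le a$ of smaller order, which by (F1) would also separate $P$ from~$Q$. Likewise $Q\bh a^*$. So the first coordinate of $a$ distinguishes $P$ and~$Q$, and $\lambda(P,Q)\ge\kappa(P,Q)$.

Our first lemma says that no distinguishing nested set can do better than~$\lambda$.

\begin{Lem}\label{lem:necessary}
Let $N$ be a nested set that distinguishes~$\cP$, and let $P,Q\in\cP$. If $x$ has least order among the separations in $N$ that distinguish $P$ and~$Q$, then $(x,X)$ is safe for some~$X$. In particular, $\lambda(P,Q)\le|x|$.
\end{Lem}

\begin{proof}
Fix $Q$. Let $W$ be the set of orientations $x$ of elements of $N$ such that, for some $R\in\cP$, we have $R\bh x$ and $Q\bh x^*$, and no element of $N$ of smaller order distinguishes $R$ and~$Q$. We construct safe labels for all $x\in W$.

Let $u,x\in W$ with $|u|<|x|$, and let $R$ be as above for~$x$. Then $R$ orients $u$ as $Q$ does, so both lie behind~$u^*$. By (C) this rules out $x\le u$ and $x^*\le u$. As $N$ is nested, $u\le x$ or $u\le x^*$.

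Write $u\lhd x$ if $|u|<|x|$ and $u\not\le x^*$. This implies $u\le x$. The relation is transitive: if $u\lhd v\lhd x$ and $u\le x^*$, then $u\le v^*$, a contradiction. Let $\hat x:=(x,X)$, where $X$ is the set of profiles in $\cP$ that lie behind $x$ or behind some $u\lhd x$. We claim that for $u,x\in W$ with $|u|<|x|$,
\begin{equation}\label{eq:labels}
\hat u\le\hat x\ \text{ if }u\lhd x,\qquad\text{and}\qquad\hat u\le\hat x^*\ \text{ otherwise.}
\end{equation}
The first case follows from transitivity. In the second we have $u\le x^*$, and must show that $\pi(\hat u)\cap\pi(\hat x)=\emptyset$. A profile $R$ in this intersection lies behind some $u'\unlhd u$ and some $x'\unlhd x$. Then $u'\le u\le x^*\le x'^*$, so (C) forces $u'=x'$. Hence $|x'|<|x|$, so $x'\lhd x$, although $x'=u'\le x^*$. This contradiction proves~\eqref{eq:labels}.

We show by induction on $|x|$ that $\hat x$ is safe. If $R\in\cP$ orients~$x$, then by (C) it lies in $\pi(\hat x)$ if and only if $R\bh x$. If $R$ does not orient~$x$, then $R\ne Q$. As $N$ distinguishes $R$ and~$Q$, there is a $u\in W$ with $R\bh u$, and necessarily $|u|<|x|$. Now $\hat u$ is safe by induction, and by~\eqref{eq:labels} we have $\hat u\le c$ for some $c\in\{\hat x,\hat x^*\}$. Since $R\in\pi(\hat u)\sub\pi(c)$, this is what safety requires for~$R$.

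The last assertion follows from~(F1).
\end{proof}

The rest of this section shows that all the values $\lambda(P,Q)$ can be attained simultaneously and canonically. This holds whether or not a distinguishing nested set exists.

\begin{thm}\label{thm:safe}{\rm(Canonical tangle-tree theorem for arbitrary profiles)}\\
There is a canonical nested set $\hT\sub\hU$, closed under inversion, that meets every non-empty set $A(P,Q)$ and is contained in the union of these sets.
\end{thm}

\subsection{Uncrossing safe separations}\label{subsec:uncross}

The corners of two safe separations need not be safe, because a profile that both of them pass by may be hit by a corner. We first show that this does not happen to a profile that orients one of the two.

\begin{Lem}\label{lem:transfer}
Let $x$ distinguish two profiles in~$\cP$, let $(y,Y)$ be safe, and let $P\in Y$ lie behind~$x$. If $|x\wedge y|\le|x|$, then $P\bh x\wedge y$.
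\end{Lem}

\begin{proof}
Put $z:=x\wedge y$; this is oriented by~$P$. If $P$ orients~$y$, the assertion follows from (F1) and~(P). So assume it does not. Then $P\bh w\le y$ for some~$w$. By~(S), the profile $P$ orients $z\wedge w$ or $z\vee w$.

Suppose it orients $z\wedge w=x\wedge w$. Then (P) gives $P\bh x\wedge w\le z\le x$, and hence $P\bh z$ by Lemma~\ref{lem:cons}.

Suppose it orients $z\vee w$. Then $|z\vee w|<|y|$ and $P\bh w\le z\vee w\le y$, so $P\bh z\vee w$ by Lemma~\ref{lem:cons}. Since $z\le x\wedge(z\vee w)\le x\wedge y=z$, applying (P) to $x$ and $z\vee w$ gives $P\bh z$.
\end{proof}

The next lemma is the key to our proof. If a corner hits a profile~$R$, we first uncross the separation of lower order that cuts $R$ off. For this reason the lemma has to be about all safe separations, not just the optimal ones.

\begin{Lem}\label{lem:uncross}
Let $a,b$ be safe. Suppose that some $P\in\pi(a)\sm\pi(b)$ lies behind~$a$, and that some $Q\in\pi(b)\sm\pi(a)$ lies behind~$b$. Then there are safe $a',b'$ with $|a'|\le|a|$ and $|b'|\le|b|$ such that
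\begin{equation}\label{eq:uncross}
a\wedge b^*\le a'\le a,\qquad b\wedge a^*\le b'\le b,\qquad a'\le b'^*.
\end{equation}
\end{Lem}

\begin{proof}
We apply induction on $|a|+|b|$, which takes only finitely many values. Choose a safe $a'$ minimal in $\hU$ subject to $a\wedge b^*\le a'\le a$ and $|a'|\le|a|$. Choose $b'$ analogously. By (F1) we have $P\bh a'$ and $Q\bh b'$.

By (S$'$) and symmetry we may assume that $c:=a'\wedge b'^*$ has order at most~$|a'|$. Note that $a\wedge b^*\le c\le a'$, and so $P\in\pi(c)$. We show that $c$ is safe. Then $c=a'$ by minimality, so $a'\le b'^*$ as desired.

Consider first any $R\in\pi(c)$. If $R$ orients~$a'$, then $R\bh c$ by (F1) and Lemma~\ref{lem:transfer}. In particular, $P\bh c$.

If $R$ does not orient~$a'$, it lies behind a safe $d\le a'$ with $|d|<|a'|$. We have $R\in\pi(d)\sm\pi(b')$ and $Q\in\pi(b')\sm\pi(d)$, so the induction hypothesis applies to $d$ and~$b'$. Let $d'$ and $b''$ be the safe separations it returns. Since $d\le a$,
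\[
b\wedge a^*\le b'\wedge d^*\le b''\le b'.
\]
As $|b''|\le|b'|$, the minimality of $b'$ gives $b''=b'$. Hence $d'\le d\wedge b'^*\le c$. Moreover $R\in\pi(d\wedge b'^*)\sub\pi(d')$ and $|d'|\le|d|$, so $R\bh d'$ by~(F1). If $R$ does not orient~$c$, this is what safety requires. If it does, then $R\bh c$ by Lemma~\ref{lem:cons}, applied to the first coordinates of $d'\le c\le a'$.

Now consider any $R\in\pi(c^*)=\pi(a'^*)\cup\pi(b')$. By (F2) it lies behind a safe $d\le c^*$, which suffices if $R$ does not orient~$c$. If it does, then (C) gives $R\bh c^*$ unless $c$ and $d$ have the same first coordinate. But in that case $P\bh d$, so $P\in\pi(d)\sub\pi(c^*)$ by~(F1), contradicting $P\in\pi(c)$.

Finally, some profile in $\cP$ lies behind~$a'^*$. It orients $c$ and belongs to $\pi(c^*)$, so it lies behind~$c^*$. Thus the first coordinate of $c$ distinguishes it from~$P$, and $c$ is safe.
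\end{proof}

\subsection{Contracting a separation}\label{subsec:contract}

Let $E_0$ be the set of ordered pairs $e=(P,Q)$ with $A(e)\ne\emptyset$. Given a set $V\sub\hU$ closed under inversion, write $A_V(e):=A(e)\cap V$. We say that $V$ \emph{serves} a symmetric set $E\sub E_0$ if $A_V(e)\ne\emptyset$ for all $e\in E$ and the following holds:
\begin{enumerate}
\item[(U)] Let $(P,P'),(Q,Q')\in E$, and let $a\in A_V(P,P')$ and $b\in A_V(Q,Q')$. If $P\notin\pi(b)$ and $Q\notin\pi(a)$, then some $a'\in A_V(P,P')$ and $b'\in A_V(Q,Q')$ satisfy~\eqref{eq:uncross}.
\end{enumerate}
The set of all safe separations serves~$E_0$. Indeed Lemma~\ref{lem:uncross} applies to $a$ and $b$ as in~(U), and by~\eqref{eq:uncross} the separations it returns still separate $P$ from $P'$ and $Q$ from~$Q'$. If $V$ serves~$E$, it also serves every symmetric subset of~$E$.

For $m\in\hU$ let
\[
V^m:=\{\,b\in V\mid m\le b\text{ or }m\le b^*\,\}.
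\]
All these $b$ are nested with~$m$. Think of $V^m$ as the separations that survive when the side behind $m$ is contracted to a point. Note that $\hU^m$ is closed under inversion and under~$\wedge$.

\begin{Lem}\label{lem:contract}
Let $V$ serve~$E$, let $(P,P')\in E$, and let $m$ be the supremum in $\hU$ of a non-empty set $M$ of minimal elements of $A_V(P,P')$. Then $m\in A_V(P,P')$. Let further $F\sub E$ be a symmetric set such that
\begin{equation}\label{eq:star}
Q\notin\pi(m)\quad\text{whenever }(Q,Q')\in F\text{ and }P\notin\pi(b)\text{ for some }b\in A(Q,Q').
\end{equation}
Then $V^m$ serves~$F$. If $V$ contains a nested set that meets $A(f)$ for every $f\in F$, then so does~$V^m$.
\end{Lem}

\begin{proof}
Let $(Q,Q')\in E$ and $b\in A_V(Q,Q')$, with $P\notin\pi(b)$ and $Q\notin\pi(m)$. Apply (U) to any $a\in M$ and~$b$. By minimality $a'=a$, so $b\wedge a^*\le b'\le b\wedge a^*$. Thus $b\wedge a^*\in A_V(Q,Q')$, and $P$ is again not in its label. Repeating this with all the elements of $M$ in turn, we obtain
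\begin{equation}\label{eq:meet}
b\wedge m^*\in A_V(Q,Q').
\end{equation}
For $(Q,Q')=(P',P)$ and $b=a^*$ with $a\in M$ this says that $m^*\in A_V(P',P)$, which is the first assertion.

Define $\varphi\colon\hU\to\hU^m$ by
\[
\varphi(b):=\begin{cases}b\vee m&\text{if }P\in\pi(b),\\ b\wedge m^*&\text{if }P\notin\pi(b).\end{cases}
\]
This map commutes with inversion. It fixes $\hU^m$ pointwise, since $P\in\pi(m)$. It is also monotone. This is clear for $b\le c$ if $P$ lies in both their labels or in neither, and otherwise $\varphi(b)\le b\le c\le\varphi(c)$.

By \eqref{eq:star} and~\eqref{eq:meet}, applied to $b$ or to~$b^*$, the map $\varphi$ sends $A_V(f)$ into $A_{V^m}(f)$ for every $f\in F$. So these sets are non-empty. As $\varphi$ sends nested sets to nested sets, the last assertion follows too.

To verify (U) for $V^m$ and~$F$, let $a,b\in V^m$ be as in~(U), and find $a',b'$ in~$V$. Since $\varphi$ fixes $a$, $b$, $a\wedge b^*$ and $b\wedge a^*$, the separations $\varphi(a')$ and $\varphi(b')$ also satisfy~\eqref{eq:uncross}.
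\end{proof}

This already gives a non-canonical version of Theorem~\ref{thm:safe}. We shall use it to see that the canonical construction never gets stuck.

\begin{Lem}\label{lem:noncanonical}
Some nested set of safe separations meets $A(e)$ for every $e\in E_0$.
\end{Lem}

\begin{proof}
Having $\lambda(P,Q)=\infty$ is an equivalence relation on~$\cP$, and $A(P,Q)$ depends only on the classes of $P$ and~$Q$. So it suffices to treat a set of representatives. For a set $\cQ$ of pairwise inequivalent profiles, let $E(\cQ)$ be the set of its ordered pairs of distinct elements. We prove by induction on $|\cQ|$ that every $V$ serving $E(\cQ)$ contains a nested set that meets $A(e)$ for all $e\in E(\cQ)$. This is trivial for $|\cQ|\le2$.

Let $|\cQ|\ge3$, and pick $R\in\cQ$. Take such a nested set $N_0\sub V$ for $\cQ\sm\{R\}$. We may assume that it is closed under inversion and that each of its elements lies in $A(e)$ for some $e\in E(\cQ\sm\{R\})$. Choose $a\in N_0$ minimal with $R\notin\pi(a)$, say $a\in A(P,P')$ with $(P,P')\in E(\cQ\sm\{R\})$.

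Then $\pi(a)\cap\cQ=\{P\}$. For if $Q$ were another element of this set, take $b\in N_0\cap A(P,Q)$. The labels rule out $a\le b$ and $a\le b^*$. Hence $b<a$ or $b^*<a$, contrary to the choice of~$a$.

Let $m\le a$ be minimal in $A_V(P,P')$. As $\pi(m)\cap\cQ=\{P\}$, condition~\eqref{eq:star} holds for $F=E(\cQ\sm\{P\})$. By Lemma~\ref{lem:contract} and induction, $V^m$ contains a nested set $N_1$ for $\cQ\sm\{P\}$. Then $N_1\cup\{m,m^*\}$ is nested, and it remains to check the pairs $(P,Q)$ and their reverses.

Since $m$ separates $P$ from~$Q$, we have $\lambda(P,Q)\le|m|=\lambda(P,P')$. If equality holds, then $m\in A(P,Q)$. If not, then $Q\ne P'$. As no safe separation of order less than $|m|$ separates $P$ from~$P'$, we then have $A(P,Q)=A(P',Q)$. This set and its inverse both meet~$N_1$.
\end{proof}

\subsection{The canonical construction}\label{subsec:canonical}

\noindent{\bf Proof of Theorem~\ref{thm:safe}.}
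We construct sets $\hT_0\sub\hT_1\sub\dots$ and $V_0\supseteq V_1\supseteq\dots$ of safe separations, all closed under inversion. Let $E_i$ be the set of those $e\in E_0$ for which $A(e)$ does not meet~$\hT_i$. We maintain the following:
\begin{enumerate}[label=(\Roman*)]\itemsep0pt
\item $\hT_i$ is nested, and each of its elements lies in some $A(e)$;
\item $V_i$ serves $E_i$, and every element of $V_i$ is nested with every element of~$\hT_i$;
\item $V_i$ contains a nested set that meets $A(e)$ for every $e\in E_i$.
\end{enumerate}
Start with $\hT_0:=\emptyset$ and the set $V_0$ of all safe separations. Then (III) holds by Lemma~\ref{lem:noncanonical}. If $E_i=\emptyset$, we stop and put $\hT:=\hT_i$. So assume that $E_i\ne\emptyset$.

Call $a$ a \emph{leaf for} $e\in E_i$ if $a\in A_{V_i}(e)$ and $\pi(a)$ does not contain both members of any pair in~$E_i$. Some $e\in E_i$ has a leaf. To see this, take a nested set as in~(III) that is closed under inversion and contained in $\bigcup_{e\in E_i}A(e)$, and let $a$ be a minimal element of it. If $\pi(a)$ contained both members of some $f\in E_i$, the set would have an element $b\in A(f)$. As in the last proof, $b<a$ or $b^*<a$, a contradiction.

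Next we show:
\begin{equation}\label{eq:leaf}
\begin{minipage}[c]{0.85\textwidth}\em
Let $a$ be a leaf for $(P,P')$, let $(Q,Q')\in E_i$, and let $b\in A(Q,Q')$. If $P\notin\pi(b)$, then $Q\notin\pi(a)$.
\end{minipage}
\end{equation}
Suppose that $Q\in\pi(a)$. As $a$ is a leaf, $Q'\notin\pi(a)$ and $(Q,P)\notin E_i$. So $a$ separates $Q$ from~$Q'$, while $b$ separates $Q$ from~$P$. Hence
\[
\lambda(Q,P)\le|b|=\lambda(Q,Q')\le|a|=\lambda(P,P').
\]
In particular $(Q,P)\in E_0\sm E_i$, so there is a $t\in\hT_i\cap A(Q,P)$. If $Q'\notin\pi(t)$, the displayed inequalities give $t\in A(Q,Q')$. If $P'\in\pi(t)$, they give $t^*\in A(P,P')$. Both are impossible, as these pairs lie in~$E_i$. Thus $Q$ lies in both $\pi(a)$ and $\pi(t)$, $P$~only in $\pi(a)$, $Q'$~only in $\pi(t)$, and $P'$ in neither. So $a$ crosses~$t$. This contradicts~(II) and proves~\eqref{eq:leaf}.

For every $e\in E_i$ that has a leaf, let $m_e$ be the supremum of the minimal leaves for~$e$. Every element of $A_{V_i}(e)$ below a leaf is a leaf, so minimal leaves are minimal in $A_{V_i}(e)$. Hence $m_e\in A_{V_i}(e)$ by Lemma~\ref{lem:contract}. We claim that, whenever $m_e$ and $m_f$ are defined,
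\begin{equation}\label{eq:disjoint}
m_e=m_f\quad\text{or}\quad m_e\le m_f^*.
\end{equation}
Let $e=(P,P')$ and $f=(Q,Q')$. Let $a$ range over the leaves for $e$, and $b$ over those for~$f$. By~\eqref{eq:leaf} and symmetry, $P\in\pi(b)$ if and only if $Q\in\pi(a)$. So these statements hold for all $a$ and~$b$, or for none.

If they hold for none, then (U) shows that $a\le b^*$ whenever $a$ and $b$ are minimal. Hence $m_e\le m_f^*$. If they hold for all, then $P'\notin\pi(b)$ and $Q'\notin\pi(a)$, because $a$ and $b$ are leaves. So $b$ separates $P$ from $P'$, and $a$ separates $Q$ from~$Q'$. Therefore $|a|=|b|$, the pairs $e$ and $f$ have the same leaves, and $m_e=m_f$. This proves~\eqref{eq:disjoint}.

Let $m_1,\dots,m_n$ be the distinct separations of the form~$m_e$, and put
\[
\hT_{i+1}:=\hT_i\cup\{m_1,m_1^*,\dots,m_n,m_n^*\},\qquad V_{i+1}:=V_i^{m_1}\cap\dots\cap V_i^{m_n}.
\]
Then (I) holds for $i+1$ by~\eqref{eq:disjoint} and~(II), and $E_{i+1}\subsetneq E_i$.

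For (II) and~(III), apply Lemma~\ref{lem:contract} with $F=E_i$ to $m_1,\dots,m_n$ in turn. Condition~\eqref{eq:star} holds each time by~\eqref{eq:leaf}, since the label of $m_j$ is the union of the labels of the leaves that define it. These leaves survive the earlier contractions, as by~\eqref{eq:disjoint} they are at most $m_h^*$ for all $h\ne j$. They are therefore still minimal when their turn comes. So $V_{i+1}$ serves $E_i$, and hence $E_{i+1}$, and it contains a nested set as in~(III). Its elements are nested with those of $\hT_{i+1}$ by definition.

Since the sets $E_i$ decrease strictly, the construction ends, with a set $\hT$ as desired. It involves no choices: the nested sets in (III) served only to show that leaves exist. The safe separations and the sets $A(e)$ are defined in terms of $\vS(\cP)$, its orders and~$\cP$. So are the~$m_e$: being safe, they are suprema also in the poset of safe separations. Hence $\hT$ is canonical.\qed

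\bigbreak\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $T$ be the set of unoriented separations given by the first coordinates of the elements of~$\hT$. It is nested and canonical, and each of its elements distinguishes two profiles in~$\cP$. If $N$, $s$, $P$ and $Q$ are as in the theorem, then $\lambda(P,Q)\le|s|$ by Lemma~\ref{lem:necessary}. By Theorem~\ref{thm:safe}, some $t\in T$ of order $\lambda(P,Q)$ distinguishes $P$ and~$Q$.

Both orientations of each $t\in T$ have a profile from $\cP$ behind them. So if these profiles are regular, neither orientation is small.\qed

\medbreak
Lemma~\ref{lem:necessary} and Theorem~\ref{thm:safe} also tell us when nested sets exist.

\begin{cor}\label{cor:exists}
Some nested set distinguishes $\cP$ if and only if $\lambda(P,Q)<\infty$ for all distinct $P,Q\in\cP$. Some nested set does so efficiently if and only if $\lambda(P,Q)=\kappa(P,Q)$ for all distinct $P,Q\in\cP$. In that case $T$ does, and every separation in $T$ distinguishes some pair in $\cP$ efficiently.\qed
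\end{cor}

\section{Distinguishing profiles efficiently}\label{sec:efficient}

As before, $\cP$ is a set of pairwise distinguishable profiles. Let us say that $x$ is \emph{efficient for} $P\in\cP$ if $P\bh x$ and $x$ efficiently distinguishes $P$ from some other profile in~$\cP$.

\subsection{Submodular order functions}\label{subsec:criterion}

A separation $y$ \emph{splits} $P\in\cP$ if some $x$ that is efficient for $P$ satisfies
\[
|x\wedge y|<|x|\quad\text{and}\quad|x\wedge y^*|<|x|.
\]
Then $P$ lies behind neither of these corners. For if $x$ distinguishes $P$ efficiently from~$P'$, then by (C) the profile $P'$ lies behind the inverses of both, and neither of them can distinguish it from~$P$. So $P$ contains $x^*$, $x\wedge y$ and $x\wedge y^*$.

This is the configuration forbidden by condition~(R) of~\cite[Section~3.2]{DHL}. If $\cP$ is robust in the sense of that paper, then no separation of order at most $\max\kappa(P,Q)$ splits a profile in~$\cP$. Thus Theorem~\ref{thm:criterion} includes Theorem~\ref{thm:DHL}.

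\medbreak\noindent{\bf Proof of Theorem~\ref{thm:criterion}.}
Statements (i) and (ii) are equivalent by Corollary~\ref{cor:exists}.

Assume~(i). By Lemma~\ref{lem:necessary}, every two profiles are distinguished efficiently by some $y$ for which there is a safe $(y,Y)$. Let $x$ be efficient for some $P\in\cP$. By symmetry we may assume that $P\in Y$. If $|x\wedge y|<|x|$, then $P\bh x\wedge y$ by Lemma~\ref{lem:transfer}, which we have just seen to be impossible. So $y$ splits no profile, and (iii) holds.

Now assume~(iii). We show that $\lambda(Q,Q')=\kappa(Q,Q')$ for all distinct $Q,Q'\in\cP$, by induction on $k:=\kappa(Q,Q')$. Let $L$ be the set of separations $z$ of order $k$ with $Q\bh z$ and $Q'\bh z^*$. For $y,z\in L$, Lemma~\ref{lem:join} shows that neither $y\vee z$ nor $y\wedge z$ has order less than~$k$. By submodularity both have order~$k$, and by the same lemma they lie in~$L$. So $L$ is a sublattice of~$\vU$.

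Consider the elements of $\hT$ that lie in $A(R,Q)$ for some $R$ with $\kappa(R,Q)<k$, and let $d_i=(x_i,X_i)$, for $1\le i\le n$, be the maximal ones among them. By induction, each $x_i$ has order less than $k$ and is efficient for some profile. Both $Q$ and $Q'$ lie behind~$x_i^*$. The $d_i$ are nested and incomparable, and $Q$ lies in none of their labels, so $d_i\le d_j^*$ for $i\ne j$. Every $R\in\cP$ that does not orient the separations of order $k$ has $\kappa(R,Q)<k$, and hence lies in some~$X_i$.

Let $y\in L$ split no profile. Let $I$ be the set of all $i$ with $|x_i\wedge y|\ge|x_i|$, and $J$ the set of the other indices. Then $|x_j\wedge y^*|\ge|x_j|$ for all $j\in J$.

For $i\in I$, submodularity and Lemma~\ref{lem:join} give $y\vee x_i\in L$. Hence
\[
y_1:=y\vee\bigvee_{i\in I}x_i\in L.
\]
For $j\in J$ we have $x_j\wedge y_1^*=x_j\wedge y^*$, as $x_j\le x_i^*$ for all $i\in I$. So $|x_j\vee y_1^*|\le k$ by submodularity, and $y_1\wedge x_j^*\in L$ by Lemma~\ref{lem:join}. Hence
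\[
z:=y_1\wedge\bigwedge_{j\in J}x_j^*\in L.
\]
This separation satisfies $x_i\le z$ for $i\in I$ and $x_j\le z^*$ for $j\in J$.

Let $Z$ consist of the profiles in $\cP$ that lie behind $z$ or in some $X_i$ with $i\in I$. If $R\in X_i$ orients~$z$, then by (F1) and (C) it lies behind $z$ if $i\in I$, and behind $z^*$ if $i\in J$. So a profile that orients $z$ lies in $Z$ if and only if it lies behind~$z$. As the $X_i$ are disjoint, we also get $d_i\le(z,Z)$ for $i\in I$ and $d_j\le(z,Z)^*$ for $j\in J$. By (F2) for the~$d_i$, it follows that $(z,Z)$ is safe. Thus $\lambda(Q,Q')=k$, and (ii) follows from Corollary~\ref{cor:exists}.\qed

\subsection{Structurally submodular order functions}\label{subsec:weak}

Now assume only~(S). Call $\cP$ \emph{weakly robust} if the following holds whenever $x$ is efficient for $P\in\cP$, and $y$ with $|y|>|x|$ efficiently distinguishes two profiles in~$\cP$:
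\begin{enumerate}
\item[(W)] if $|x\vee y|>|y|$ and $|x\vee y^*|>|y|$, then $P$ lies behind $x\wedge y$ or $x\wedge y^*$.
\end{enumerate}
This is a variant of the robustness condition used in~\cite{EKT}.

By~(S), the premise of (W) implies that $P$ orients both $x\wedge y$ and $x\wedge y^*$. In a universe of bipartitions the supremum of these corners is~$x$, so there (W) follows from~(P). For a submodular order function the premise implies that $y$ splits~$P$, so robust sets are weakly robust. For the profiles of a single separation system, with the order function from Section~\ref{sec:basics}, the condition is vacuous.

We use the Splinter Lemma of Elbracht, Kneip and Teegen.

\begin{Lem}\label{lem:splinter}{\rm\cite[Lemma 1.5]{EKT}}
Let $A_1,\dots,A_n$ be non-empty sets of unoriented separations in a universe. Suppose that whenever $x\in A_i\sm A_j$ and $y\in A_j\sm A_i$ cross, one of their corners lies in $A_i\cup A_j$. Then some nested set meets every~$A_i$.
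\end{Lem}

\noindent{\bf Proof of Theorem~\ref{thm:weak}.}
By Corollary~\ref{cor:exists} it suffices to find any nested set that distinguishes $\cP$ efficiently. We apply Lemma~\ref{lem:splinter} to the sets of separations that efficiently distinguish the various pairs in~$\cP$.

Let $x$ and $y$ cross, where $x$ efficiently distinguishes $P,P'$ and $y$ efficiently distinguishes $Q,Q'$, and neither does so for the other pair. Assume that $|x|\le|y|$. Then $Q$ and $Q'$ orient $x$ in the same way. Choose the notation so that both lie behind $x^*$ and $P\bh x$.

If $x\vee y$ or $x\vee y^*$ has order at most~$|y|$, then by Lemma~\ref{lem:join} it distinguishes $Q$ and $Q'$, and it does so efficiently. Otherwise $x\wedge y$ and $x\wedge y^*$ have order at most~$|x|$, by~(S). The profile $P$ lies behind one of them, $z$~say: by (W) if $|x|<|y|$, and by (P) if $|x|=|y|$. As $x$ and $y$ cross, $z\ne x^*$. So (C) gives $P'\bh z^*$, and $z$ distinguishes $P$ and $P'$ efficiently.\qed

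\subsection{Compatible sequences}\label{subsec:compatible}

Following~\cite{EKT}, call a sequence $S_1\sub\dots\sub S_n$ of structurally submodular separation systems \emph{compatible} if, for all $x\in S_i$ and $y\in S_j$ with $i\le j$, either $S_i$ contains two of the four corners of $x$ and~$y$, or $S_j$ contains three. The order of a separation is then the least $i$ with $x\in S_i$. Every robust set of profiles in such a sequence is distinguished efficiently by a nested set~\cite[Theorem~1.4]{EKT}.

Condition (S) implies compatibility: it says of any two opposite corners that one lies in $S_i$ or both lie in~$S_j$. The gap between the two conditions looks slight, but canonicity is lost in it.

\begin{Bsp}\label{ex:pentagon}
Consider the universe of bipartitions of $\mathbb Z_5=\{0,1,2,3,4\}$. We name each bipartition by the elements of its smaller side. Let
\[
S_1:=\{\emptyset,\ 1,\ 4,\ 01,\ 04,\ 23\},\qquad S_2:=S_1\cup\{0,\ 12,\ 34\},
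\]
and let $S_3$ consist of all bipartitions. The reflection $i\mapsto-i$ preserves these sets.

They are structurally submodular and form a compatible sequence. There is nothing to check for pairs involving $S_3\sm S_2$. Two nested bipartitions cause no problem either: they themselves form one pair of opposite corners, and $\emptyset$ lies in the other. Up to reflection, the crossing pairs in $S_2$ are the following.
\[
\begin{array}{c|c|cc|l}
\text{pair}&\text{orders}&\multicolumn{2}{c|}{\text{opposite corners}}&\\ \hline
04,\ 01&1,\ 1&\{4,\ 1\}&\{0,\ 23\}&4,\ 1,\ 23\in S_1\\
01,\ 12&1,\ 2&\{0,\ 2\}&\{1,\ 34\}&0,\ 1,\ 34\in S_2\\
23,\ 12&1,\ 2&\{1,\ 3\}&\{2,\ 04\}&1,\ 04\in S_1
\end{array}
\]
In each row the last column contains a member of both opposite pairs, and it witnesses compatibility. Condition (S) fails for the corners $0$ and $2$ in the second row.

Let $P_i$ be the profile that orients every bipartition towards the side containing~$i$, and let $\cP:=\{P_0,P_2,P_3\}$. This set is invariant under the reflection. It is robust in every sense considered here, since its profiles orient all separations and are induced by points.

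The separations that efficiently distinguish $P_2$ and $P_3$ are $12$ and~$34$. Those that efficiently distinguish $P_0$ from $P_2$, or from~$P_3$, are $01$, $04$ and~$23$. So the nested set $\{01,34\}$ distinguishes $\cP$ efficiently. An invariant set that does so must contain both $12$ and~$34$. But each of $01$, $04$ and $23$ crosses one of these. Hence no canonical nested set distinguishes $\cP$ efficiently.
\end{Bsp}

Thus neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:weak} extends to compatible sequences, and \cite[Theorem~1.4]{EKT} cannot be made canonical.

\section{Application to graphs}\label{sec:graphs}

The separations $(A,B)$ of a finite graph $G$ form a universe, in which $(A,B)\le(C,D)$ means that $A\sub C$ and $B\supseteq D$. The order function $|A\cap B|$ is submodular. A \emph{$k$-block} is a maximal set $b$ of at least $k$ vertices no two of which can be separated by fewer than $k$ other vertices. It induces the regular profile $P_k(b)$ that lies behind the separations $(A,B)$ of order less than $k$ with $b\sub A$. Tangles are regular profiles too. A tree-decomposition \emph{distinguishes} profiles if the separations associated with its edges do. It is \emph{canonical} if the automorphisms of $G$ act on it.

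\medbreak\noindent{\bf Proof of Theorem~\ref{thm:graphs}.}
The separations associated with a tree-decomposition are nested. Hence the set $T$ from Theorem~\ref{thm:main} distinguishes every pair in $\cP$ by a separation of the required order. It is a regular tree set and is invariant under the automorphisms of~$G$. By~\cite[Lemma~4.3]{DHL}, every such set is the set of separations associated with a canonical tree-decomposition.\qed

\medbreak
If $\cP$ consists only of blocks and tangles, there is a shorter route to Theorem~\ref{thm:graphs}. The separations that have each of the given blocks on one side form a smaller universe, and Theorem~\ref{thm:DHL} can be applied in that. A general profile offers no vertex set that could be protected in this way. Safe separations are our substitute for this smaller universe.

Our last example, a variant of the one in~\cite[Section~6]{CDHS}, shows that both kinds of set newly covered by Theorem~\ref{thm:main} occur in graphs: those that can be distinguished but not efficiently, and those that can be distinguished efficiently without being robust.

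\begin{Bsp}\label{ex:graph}
Let $K$ and $K'$ be the vertex sets of two complete graphs on seven vertices, with $C:=K\cap K'$ of size four. Form $G$ by joining a new vertex $v$ to two vertices in $K\sm C$ and to two in $K'\sm C$. Let $b$ consist of $v$ and its neighbours. Then $K$ and $K'$ are $7$-blocks and $b$ is a $5$-block. Let $\cP:=\{P_5(b),P_7(K),P_7(K')\}$.

No four vertices separate two vertices of $K\cup K'$. So the only separation that distinguishes $P_5(b)$ from either of the other profiles is $r:=\{b,K\cup K'\}$. The only separation that efficiently distinguishes $P_7(K)$ and $P_7(K')$ is $\{K\cup\{v\},K'\cup\{v\}\}$, of order~$5$, and this crosses~$r$. So no nested set distinguishes $\cP$ efficiently.

However, exactly two separations nested with $r$ distinguish $P_7(K)$ and $P_7(K')$, namely $s:=\{K,K'\cup b\}$ and $s':=\{K\cup b,K'\}$, both of order~$6$. As an automorphism of $G$ swaps them, Theorem~\ref{thm:main} returns $T=\{r,s,s'\}$.

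Now add a complete graph on a set $K''$ of seven vertices that meets $G$ in the five vertices of $K\sm b$, and replace $P_7(K)$ by $P_7(K'')$. Add $K''$ to the side of $r$ that contains~$K$. We have $\kappa(P_7(K''),P_7(K'))=5$. The separation $\{K\cup K''\cup\{v\},K'\cup\{v\}\}$ of order $5$ splits $P_5(b)$, because its two corners with $r$ on the side of $b$ have order~$3$. So the new set of profiles is not robust. But it is distinguished efficiently by $r$ and $\{K'',V(G)\}$, which are nested.
\end{Bsp}

\section{An open problem}\label{sec:problem}

Corollary~\ref{cor:exists} decides, for every structurally submodular order function, whether a set of profiles can be distinguished efficiently. It does so through the recursive notion of safety. Theorem~\ref{thm:criterion} removes the recursion, but its proof uses that the separations efficiently distinguishing two profiles form a lattice, which (S) does not guarantee.

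\begin{Problem}
Does Theorem~\ref{thm:criterion} hold for structurally submodular order functions, with a notion of splitting that refers only to the corners of two separations at a time?
\end{Problem}

\end{document}
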